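\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{A coupling proof of the limit law of a second class particle at a non-random TASEP shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A second class particle is placed at the origin of the totally asymmetric simple exclusion process (TASEP), between deterministic configurations of densities $\lambda<\rho$. Ferrari, Ghosal and Nejjar found the joint limit law, on the $t^{1/3}$ scale, of its position and its number of steps. We give a short proof of their theorem. By exchanging Poisson clocks on one side of the second class particle, we couple the shock to two exactly independent flat systems. The only asymptotic inputs are the one-point law of flat TASEP and Rost's law of large numbers. The proof needs no geodesics, no tail estimates and no comparison with stationary models.
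\end{abstract}

\section{Introduction and main result}\label{sectIntro}
In the totally asymmetric simple exclusion process (TASEP) each site of $\Z$ holds at most one particle, and a particle moves one step to the right at rate one whenever that site is vacant. A \emph{second class particle} obeys the same rule, but it must also give up its site to an ordinary particle arriving from the left, in which case the two trade places. We write $\eta_j=1,\frac12,0$ if site $j$ holds an ordinary particle, the second class particle, or nothing. The dynamics is then the following. Each site $j$ has its own Poisson clock of rate one, and
\begin{equation}\label{eqDyn}
\text{when clock $j$ rings, $\eta_j$ and $\eta_{j+1}$ are exchanged if $\eta_j>\eta_{j+1}$.}
\end{equation}
We refer to~\cite{Li99} for background.

If the initial density is $\lambda$ to the left of the origin and $\rho>\lambda$ to the right, then the system has a shock of speed $1-\lambda-\rho$, and a second class particle started at the origin follows it. For Bernoulli initial data the particle inherits Gaussian fluctuations of order $t^{1/2}$ from the initial configuration~\cite{FF94}. For deterministic data the fluctuations are produced by the dynamics and have order $t^{1/3}$. Ferrari and Nejjar showed this for ordinary particles at a shock~\cite{FN15} and for the competition interface of last passage percolation (LPP)~\cite{FN17}, which is a time change of the path of the second class particle~\cite{FP05,FMP09}.

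The limit law of the second class particle itself is due to Ferrari, Ghosal and Nejjar~\cite{FGN19}. They show that two LPP times are asymptotically independent, using slow decorrelation and localization of geodesics. They then control the time change by exit point estimates and comparison with stationary LPP. A shorter approach, and the closest to ours, was found by Ferrari and Nejjar~\cite{FN24}. They avoid LPP, identify the position of the particle as the point where two height functions cross, and obtain its limit law at several times. Their two height functions use the same clocks, so that asymptotic independence again requires localizing backwards geodesics, by means of estimates from~\cite{BF22}. For partially asymmetric exclusion, an exact formula for the law of the position has recently been given in~\cite{BD26}, where an application to shocks is announced.

\subsubsection*{Main result}
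Let the second class particle start at $0$ and the ordinary particles at
\begin{equation}\label{eqIC}
x_n(0)=-\lfloor n/\lambda\rfloor\quad\text{for }n>0,\qquad x_n(0)=-\lfloor n/\rho\rfloor\quad\text{for }n<0.
\end{equation}
Denote by $X_t$ the position of the second class particle at time $t$, and by $N_t$ the number of its steps during $[0,t]$. We give a new proof of the following result.

\begin{thm}[Theorem~1.1 of~\cite{FGN19}]\label{thmMain}
Let $0<\lambda<\rho<1$, and set
\begin{equation}\label{eqConst}
\mathbf{v}=1-\lambda-\rho,\quad \kappa=1-\lambda-\rho+2\lambda\rho,\quad c_\varrho=2^{1/3}(\varrho(1-\varrho))^{2/3}.
\end{equation}
Then, as $t\to\infty$,
\begin{equation}
\left(\frac{X_t-\mathbf{v}t}{t^{1/3}},\frac{N_t-\kappa t}{t^{1/3}}\right)\Rightarrow(\mathcal{X},\mathcal{N}),
\end{equation}
where
\begin{equation}\label{eqLimit}
\mathcal{X}=\frac{c_\lambda\xi_1-c_\rho\xi_2}{2(\rho-\lambda)},\qquad
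\mathcal{N}=\frac{(1-2\rho)c_\lambda\xi_1-(1-2\lambda)c_\rho\xi_2}{2(\rho-\lambda)},
\end{equation}
and $\xi_1,\xi_2$ are independent with the GOE Tracy-Widom distribution $F_\GOE$ of~\cite{TW96}.
\end{thm}

In~\cite{FGN19} the limit is written in terms of the constants $\mu_0=2/\kappa$, $\sigma_1=(\mu_0/(\lambda(1-\lambda)))^{1/3}$, $\sigma_2=(\mu_0/(\rho(1-\rho)))^{1/3}$ and
\[
\Upsilon=\frac{1-2\lambda}{\lambda(1-\lambda)}-\frac{1-2\rho}{\rho(1-\rho)}=\frac{(\rho-\lambda)\kappa}{\lambda(1-\lambda)\rho(1-\rho)}.
\]
The two statements are the same, because
\[
\frac{2^{1/3}}{\mu_0^{4/3}\Upsilon}\,\frac{\sigma_1}{\rho(1-\rho)}=\frac{c_\lambda}{2(\rho-\lambda)},\qquad
\frac{2^{1/3}}{\mu_0^{4/3}\Upsilon}\,\frac{\sigma_2}{\lambda(1-\lambda)}=\frac{c_\rho}{2(\rho-\lambda)}.
\]

\subsubsection*{Method and outline}
The point $(X_t,N_t)$ lies on the graph of the height function $H(\cdot,t)$ of the system. By monotonicity, $H$ lies below the two flat height functions of densities $\lambda$ and $\rho$ that use the same clocks, up to an additive constant. The main step is a matching lower bound, Proposition~\ref{propCoupling}. We give the rings that occur to the left of the second class particle to a flat system of density $\lambda$, and those to its right to a flat system of density $\rho$. The missing rings are filled in with fresh randomness. These two systems are \emph{exactly independent}, and each bounds $H$ from below on its own side of the particle. The upper and lower bounds have the same marginal laws, which forces them to agree on the scale $t^{1/3}$. On this scale a flat height function is a straight line with a random intercept, and \eqref{eqLimit} is the intersection point of two independent such lines.

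We quote two asymptotic results: the law of large numbers for the step initial condition, due to Rost~\cite{Ro81}, and the one-point law of flat TASEP, due to Ferrari and Occelli~\cite{FO18}. Each concerns one value of one height function without a shock. Both also enter the proof in~\cite{FGN19}, the first in a stronger form. Everything else is proved below.

Several of our tools are known. Describing $X_t$ as a crossing point of height functions is the idea of~\cite{FN24}. The identity $H(X_t,t)=N_t$ is a version of the correspondence in~\cite{FP05,FMP09}. Lemma~\ref{lemOrder} is taken from~\cite{BC11}. The proof of Proposition~\ref{propLinear} is the slow decorrelation argument of~\cite{Fer08,CFP12}, run over a time so short that the law of large numbers suffices. Our contribution is the coupling and the way it replaces all localization estimates. We do not know of an earlier use of it. It is related in spirit to the proof of the van den Berg-Kesten inequality~\cite{BK85}, and to the factorization of stationary measures at a second class particle~\cite{DJLS93}.

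Section~\ref{sectHeight} introduces height functions and states the two inputs. Section~\ref{sectProof} states two propositions, derives Theorem~\ref{thmMain} from them, and then proves them.

\section{Some results on TASEP and height functions}\label{sectHeight}

\subsection{Height functions and connection with TASEP}\label{sectRule}
By a \emph{height function} we mean any $f:\Z\to\R$ with $|f(j)-f(j-1)|\leq 1$ for all $j$. We extend it to $\R$ by linear interpolation. A \emph{family of clocks} is a family $\cP=(\cP_j)_{j\in\Z}$ of independent Poisson processes of rate one. It drives an evolution $f(\cdot,t)$ as follows:
\begin{equation}\label{eqRule}
\text{when $\cP_j$ rings, $f(j)$ is replaced by $\min\{f(j-1),f(j+1)\}+1$.}
\end{equation}
The result is again a height function. For any $T$, the sites whose clocks are silent during $[0,T]$ almost surely cut $\Z$ into finite blocks, each with finitely many rings, all at distinct times. So the evolution is well defined, and its properties can be checked one ring at a time. This is the construction of Harris~\cite{Ha72}.

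The rule \eqref{eqRule} is monotone and commutes with adding constants. Hence, if $f$ and $f'$ use the same clocks, then for $c\in\R$ and $s\leq t$,
\begin{equation}\label{eqMono}
f(\cdot,s)\leq f'(\cdot,s)+c\quad\text{implies}\quad f(\cdot,t)\leq f'(\cdot,t)+c.
\end{equation}

The height function of an initial configuration $\eta$ is given by $f(0)=0$ and
\begin{equation}\label{eqSlope}
f(j)-f(j-1)=1-2\eta_j.
\end{equation}
If there is no second class particle, then \eqref{eqRule} turns a local minimum at $j$ into a local maximum and otherwise does nothing. This is the usual height function of TASEP. For example, the flat configuration $\{-\lfloor n/\varrho\rfloor:n\in\Z\}$ of density $\varrho\in(0,1)$ has $\eta_j=\lfloor\varrho j\rfloor-\lfloor\varrho(j-1)\rfloor$, so its initial height is $j-2\lfloor\varrho j\rfloor$.

\subsection{Height function and second class particle}
Let $\eta(t)$ be the process of Theorem~\ref{thmMain}, driven by clocks $\cP$. Its initial height $H(j,0)$ equals $j-2\lfloor\rho j\rfloor$ for $j\geq0$ and $j-2\lfloor\lambda j\rfloor-1$ for $j<0$. Since $\lambda<\rho$, this gives
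\begin{equation}\label{eqInitial}
-1\leq H(j,0)-\min\{(1-2\lambda)j,(1-2\rho)j\}\leq 2.
\end{equation}
Let $H(\cdot,t)$ evolve by \eqref{eqRule}, with the same clocks $\cP$.

\begin{lem}\label{lemSteps}
For all $t\geq0$, the function $H(\cdot,t)$ and the configuration $\eta(t)$ are related by \eqref{eqSlope}, and
\begin{equation}\label{eqSteps}
H(X_t-1,t)=H(X_t,t)=N_t.
\end{equation}
\end{lem}
\begin{proof}
Both claims hold at time $0$. Suppose that they hold just before a ring at $j$, and put $p=H(j)-H(j-1)$ and $q=H(j+1)-H(j)$. The ring preserves $p+q$ and replaces $p$ by $\min\{0,p+q\}+1$. This equals $\max\{p,q\}$, because $p,q\in\{-1,0,1\}$ are not both zero. So $p$ and $q$ are exchanged if $p<q$ and unchanged otherwise, in agreement with \eqref{eqDyn}.

The second class particle thus corresponds to the unique horizontal edge of $H$. If the ring moves it, then $q-p=1$, so $H(j)$ increases by one, and $j$ is an endpoint of the horizontal edge both before and after the ring. Any other ring leaves this edge unchanged. Hence its height is $N_t$.
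\end{proof}

\subsection{Some asymptotic results}
These are the two results that we use without proof.

\begin{prop}[Rost~\cite{Ro81}]\label{propRost}
Let $w$ evolve by \eqref{eqRule} from $w(j,0)=|j|$, and let $|\alpha|<1$. Then $w(\alpha s,s)/s\to\frac12(1+\alpha^2)$ in probability as $s\to\infty$.
\end{prop}

\begin{prop}[Corollary~2.8 of~\cite{FO18}]\label{propFO}
Let $\varrho\in(0,1)$ and $\chi=\varrho(1-\varrho)$. Let $h$ be the height function of TASEP started from $\{-\lfloor n/\varrho\rfloor:n\in\Z\}$. Then, for all $s\in\R$,
\begin{equation}
\lim_{t\to\infty}\Pb\left(h((1-2\varrho)t,t)\geq(1-2\chi)t-2s\chi^{2/3}t^{1/3}\right)=F_\GOE(2^{2/3}s).
\end{equation}
\end{prop}

It is convenient to remove the integer parts. We call \emph{flat interface of density $\varrho$} an evolution $f$ under \eqref{eqRule} started from $f(j,0)=aj$, where $a=1-2\varrho$. We center it by setting
\begin{equation}\label{eqCenter}
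\bar f(x,t)=f(x,t)-ax-\tfrac12(1-a^2)t.
\end{equation}
By \eqref{eqMono}, $f$ stays within distance $2$ of the function $h$ in Proposition~\ref{propFO} when both use the same clocks. By translation invariance, the law of $\bar f(j,t)$ does not depend on $j\in\Z$. Therefore, for \emph{any} deterministic points $y_t\in\R$,
\begin{equation}\label{eqGOE}
t^{-1/3}\bar f(y_t,t)\Rightarrow-c_\varrho\xi,\qquad\text{where }\xi\sim F_\GOE.
\end{equation}

From now on $o(1)$ denotes a random variable that tends to $0$ in probability as $t\to\infty$. We include the proof of the following elementary fact from~\cite{BC11}.

\begin{lem}\label{lemOrder}
Suppose that the real random variables $A_t$ and $B_t$ converge in distribution to the same limit, and that $A_t\leq B_t+o(1)$. Then $A_t=B_t+o(1)$.
\end{lem}
\begin{proof}
Let $D_t=\arctan B_t-\arctan A_t$, and let $D_t^-$ be its negative part. The two assumptions give $\E D_t\to0$ and $\E D_t^-\to0$. So $\E|D_t|=\E D_t+2\E D_t^-\to0$. The claim follows, since $A_t$ and $B_t$ are tight as $t\to\infty$.
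\end{proof}

\section{Proof of the main theorem}\label{sectProof}

\subsection{Preliminary results}
The following two propositions are proved in Section~\ref{sectAux}. The first holds at all finite times.

\begin{prop}\label{propCoupling}
One can construct, on the same probability space as $H$, flat interfaces $g^\lambda,h^\lambda$ of density $\lambda$ and $g^\rho,h^\rho$ of density $\rho$ such that:
\begin{itemize}
\item[(a)] $H\leq\min\{h^\lambda,h^\rho\}+2$;
\item[(b)] $g^\lambda$ and $g^\rho$ are independent;
\item[(c)] $H(x,t)\geq g^\lambda(x,t)-2$ for $x\leq X_t$, and $H(x,t)\geq g^\rho(x,t)-2$ for $x\geq X_t$.
\end{itemize}
\end{prop}

The second concerns a single flat interface. For any evolving height function $f$, we zoom in at the shock by setting
\begin{equation}\label{eqResc}
f_t(u)=\frac{f(\mathbf{v}t+ut^{1/3},t)-\kappa t}{t^{1/3}},\qquad u\in\R.
\end{equation}

\begin{prop}\label{propLinear}
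Let $f$ be a flat interface of density $\varrho\in\{\lambda,\rho\}$. Then $f_t(0)\Rightarrow-c_\varrho\xi$ with $\xi\sim F_\GOE$, and for every $C>0$,
\begin{equation}\label{eqLinear}
\sup_{|u|\leq C}|f_t(u)-f_t(0)-(1-2\varrho)u|=o(1).
\end{equation}
\end{prop}

In particular $f_t(u_t)=f_t(0)+(1-2\varrho)u_t+o(1)$ for any random points $u_t$ that are tight as $t\to\infty$, however they depend on $f$.

\subsection{Proof of Theorem~\ref{thmMain}}
Take the coupling of Proposition~\ref{propCoupling}, and put $A_t=g^\lambda_t(0)$ and $B_t=g^\rho_t(0)$. By (b) and Proposition~\ref{propLinear},
\begin{equation}\label{eqAB}
(A_t,B_t)\Rightarrow(-c_\lambda\xi_1,-c_\rho\xi_2)
\end{equation}
with $\xi_1,\xi_2$ independent. By \eqref{eqLinear}, $g^\lambda_t$ and $g^\rho_t$ are approximated by the lines
\[
\ell^\lambda_t(u)=A_t+(1-2\lambda)u,\qquad \ell^\rho_t(u)=B_t+(1-2\rho)u.
\]
Their slopes differ by $\delta=2(\rho-\lambda)>0$, and they meet at the point
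\begin{equation}
(U_t,V_t)=\left(\frac{B_t-A_t}{\delta},\ \frac{(1-2\lambda)B_t-(1-2\rho)A_t}{\delta}\right).
\end{equation}
By \eqref{eqAB}, $(U_t,V_t)\Rightarrow(\mathcal{X},\mathcal{N})$. Let $Y_t=(X_t-\mathbf{v}t)/t^{1/3}$. Lemma~\ref{lemSteps} gives $(N_t-\kappa t)/t^{1/3}=H_t(Y_t)$, so it is enough to prove that
\begin{equation}\label{eqGoal}
Y_t=U_t+o(1)\quad\text{and}\quad H_t(Y_t)=V_t+o(1).
\end{equation}

\emph{Step 1: the upper and lower bounds agree.} By (a) and (c),
\begin{equation}\label{eqSandwich}
\min\{g^\lambda_t,g^\rho_t\}-2t^{-1/3}\leq H_t\leq\min\{h^\lambda_t,h^\rho_t\}+2t^{-1/3}.
\end{equation}
Fix $M>0$, evaluate \eqref{eqSandwich} at $u=-M$, and add $(1-2\lambda)M$. By \eqref{eqLinear} we get
\[
\min\{A_t,B_t+\delta M\}\leq h^\lambda_t(0)+o(1).
\]
Hence, for every $\e>0$,
\[
\limsup_{t\to\infty}\Pb\left(A_t>h^\lambda_t(0)+\e\right)\leq\limsup_{t\to\infty}\Pb(A_t-B_t>\delta M).
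\]
The right side tends to $0$ as $M\to\infty$, by \eqref{eqAB}. Thus $A_t\leq h^\lambda_t(0)+o(1)$. But $A_t$ and $h^\lambda_t(0)$ have the same law, so Lemma~\ref{lemOrder} gives $h^\lambda_t(0)=A_t+o(1)$. In the same way, $u=M$ gives $\min\{A_t+\delta M,B_t\}\leq h^\rho_t(0)+o(1)$, and hence $h^\rho_t(0)=B_t+o(1)$. Inserting this and \eqref{eqLinear} into \eqref{eqSandwich}, we obtain for all tight $u_t$
\begin{equation}\label{eqShape}
H_t(u_t)=\min\{\ell^\lambda_t(u_t),\ell^\rho_t(u_t)\}+o(1).
\end{equation}

\emph{Step 2: the particle is at the intersection.} Fix $\e>0$ and take $u_t=U_t+\e$. Then $\ell^\rho_t(u_t)=\ell^\lambda_t(u_t)-\delta\e$, so \eqref{eqShape} and \eqref{eqLinear} give
\[
H_t(u_t)=g^\lambda_t(u_t)-\delta\e+o(1).
\]
On the event $\{Y_t\geq u_t\}$, however, (c) says that $H_t(u_t)\geq g^\lambda_t(u_t)-2t^{-1/3}$. Therefore $\Pb(Y_t\geq U_t+\e)\to0$. The same argument with $U_t-\e$ and $g^\rho$ shows that $\Pb(Y_t\leq U_t-\e)\to0$. So $Y_t=U_t+o(1)$. In particular $Y_t$ is tight, and \eqref{eqShape} with $u_t=Y_t$ gives $H_t(Y_t)=V_t+o(1)$. This proves \eqref{eqGoal} and the theorem.\qed

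\subsection{Proofs of the preliminary results}\label{sectAux}

\subsubsection{Proof of Proposition~\ref{propCoupling}}
Let $h^\lambda$ and $h^\rho$ use the clocks $\cP$ of $H$. Then (a) follows from \eqref{eqInitial} and \eqref{eqMono}.

Let $\cQ$ be a family of clocks independent of $\cP$. We distribute the rings of $\cP$ and $\cQ$ between two new families $\cP^\lambda$ and $\cP^\rho$. A ring at site $j$ and time $s$ is assigned according to the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc}
 & $j<X_{s-}$ & $j\geq X_{s-}$\\ \hline
ring of $\cP_j$ & $\cP^\lambda_j$ & $\cP^\rho_j$\\
ring of $\cQ_j$ & $\cP^\rho_j$ & $\cP^\lambda_j$
\end{tabular}
\end{center}
For $\varrho\in\{\lambda,\rho\}$, let $g^\varrho$ start from $(1-2\varrho)j$ and evolve by \eqref{eqRule} with the rings of $\cP^\varrho$.

\medskip
\emph{Proof of (b).} We show that $(\cP^\lambda,\cP^\rho)$ has the same law as $(\cP,\cQ)$, so that $g^\lambda$ and $g^\rho$ are independent flat interfaces. View $\cP_j\cup\cQ_j$ as a Poisson process of rate two whose points carry independent fair signs, $+$ for $\cP$ and $-$ for $\cQ$. With $+$ for $\cP^\lambda$ and $-$ for $\cP^\rho$, the table keeps all points and reverses the sign of $(j,s)$ exactly when $j\geq X_{s-}$.

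Fix a finite set $F\subset\Z$. Condition on the locations of all points and on the signs at sites outside $F$, and list the points at sites in $F$ in chronological order. Since $X_{s-}$ depends only on the rings before time $s$, whether the $n$-th sign is reversed is a function of the first $n-1$ original signs. Given these, the $n$-th new sign is therefore fair, while the earlier new signs are determined. So the new signs in $F$ are independent and fair, whatever the conditioning. As $F$ was arbitrary, the claim follows.

\medskip
\emph{Proof of (c).} We show that for all $s\geq0$ and $j\in\Z$,
\begin{equation}\label{eqInvariant}
H(j,s)\geq\begin{cases}g^\lambda(j,s)-1&\text{if }j<X_s,\\ g^\rho(j,s)-1&\text{if }j\geq X_s.\end{cases}
\end{equation}
This holds at time $0$ by \eqref{eqInitial}. We check it one ring at a time, in blocks bounded by sites where both $\cP$ and $\cQ$ are silent, as in Section~\ref{sectRule}. A ring at $(j,s)$ changes heights only at $j$, and can move the second class particle only between $j$ and $j+1$. So it affects only the inequality at site $j$.

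A ring of $\cQ_j$ changes neither $H$, nor $X$, nor the interface that appears in the inequality at $j$. For a ring of $\cP_j$ there are three cases, according to the position $X_s$ \emph{after} the ring. Note that $\eta_j(s)\leq\eta_{j+1}(s)$ by \eqref{eqDyn}.
\begin{itemize}
\item If $X_s\notin\{j,j+1\}$, then $X_{s-}=X_s$, and the inequalities at $j-1$, $j$ and $j+1$ all involve the same interface. This interface and $H$ are both updated by the monotone rule \eqref{eqRule}. So the inequalities at $j\pm1$ imply the one at $j$.
\item If $X_s=j+1$, then $\eta_j(s)=0$. The inequality at $j-1$ gives
\[
H(j,s)=H(j-1,s)+1\geq g^\lambda(j-1,s)\geq g^\lambda(j,s)-1.
\]
\item If $X_s=j$, then $\eta_{j+1}(s)=1$. The inequality at $j+1$ gives
\[
H(j,s)=H(j+1,s)+1\geq g^\rho(j+1,s)\geq g^\rho(j,s)-1.
\]
\end{itemize}
This proves \eqref{eqInvariant}. Together with \eqref{eqSteps} it also gives
\[
H(X_s,s)=H(X_s-1,s)\geq g^\lambda(X_s-1,s)-1\geq g^\lambda(X_s,s)-2.
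\]
So (c) holds for integer $x$, and by linear interpolation for all $x$.\qed

\subsubsection{Proof of Proposition~\ref{propLinear}}
Put $a=1-2\varrho$. For both $\varrho=\lambda$ and $\varrho=\rho$ one has $a\mathbf{v}+\frac12(1-a^2)=\kappa$, so that
\begin{equation}\label{eqTwoScalings}
f_t(u)-au=t^{-1/3}\bar f(\mathbf{v}t+ut^{1/3},t).
\end{equation}
By \eqref{eqGOE}, this converges in distribution to $-c_\varrho\xi$ for every fixed $u$. As a function of $u$ it is $2$-Lipschitz. Using a finite grid in $[-C,C]$, we see that \eqref{eqLinear} follows once we prove, for fixed $u$,
\begin{equation}\label{eqPointwise}
f_t(u)-au=f_t(0)+o(1).
\end{equation}
We compare both sides with the same earlier value of $f$.

Let $K$ be a positive integer, so large that $\alpha=a+u/K\in(-1,1)$. For large $t$ set
\[
s=Kt^{1/3},\qquad y=\lfloor\mathbf{v}t-as\rfloor,\qquad x=\mathbf{v}t+ut^{1/3},
\]
so that $|x-y-\alpha s|\leq1$. Let $w$ start at time $t-s$ from $w(j,t-s)=|j-y|$ and use the clocks of $f$. Since $f(\cdot,t-s)\leq f(y,t-s)+w(\cdot,t-s)$, monotonicity \eqref{eqMono} and Proposition~\ref{propRost} give
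\[
f(x,t)\leq f(y,t-s)+w(x,t)=f(y,t-s)+\tfrac12(1+\alpha^2)s+o(1)\,t^{1/3}.
\]
We now subtract the centering \eqref{eqCenter} and use
\[
\tfrac12(1+\alpha^2)-a\alpha-\tfrac12(1-a^2)=\tfrac12(\alpha-a)^2=\frac{u^2}{2K^2}.
\]
With $Z_{t,K}=t^{-1/3}\bar f(y,t-s)$, which does not depend on $u$, we obtain for each fixed large $K$
\begin{equation}\label{eqSlow}
f_t(u)-au\leq Z_{t,K}+\frac{u^2}{2K}+o(1),\qquad f_t(0)\leq Z_{t,K}+o(1).
\end{equation}
The second inequality is the case $u=0$ of the first.

Finally we let $K$ grow slowly. Choose increasing times $t_K\geq K^3$ such that, for $t\geq t_K$, each $o(1)$ term in \eqref{eqSlow} exceeds $1/K$ with probability at most $1/K$. Put $Z_t=Z_{t,K}$ for $t_K\leq t<t_{K+1}$. Then
\[
f_t(u)-au\leq Z_t+o(1),\qquad f_t(0)\leq Z_t+o(1).
\]
With this choice $s\leq t^{2/3}$, so $Z_t\Rightarrow-c_\varrho\xi$ by \eqref{eqGOE}. The left sides have the same limit law. By Lemma~\ref{lemOrder} both are equal to $Z_t+o(1)$, which proves \eqref{eqPointwise}.\qed

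\begin{thebibliography}{99}

\bibitem{BC11}
G.~Ben Arous and I.~Corwin, \emph{Current fluctuations for TASEP: a proof of the Pr\"ahofer-Spohn conjecture}, Ann. Probab. \textbf{39} (2011), 104--138.

\bibitem{BK85}
J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BD26}
A.~Bufetov and A.~Dordzhiev, \emph{Second-class particle in ASEP. Rarefaction fan}, arXiv:2611.23191 (2026).

\bibitem{BF22}
A.~Bufetov and P.L. Ferrari, \emph{Shock fluctuations in TASEP under a variety of time scalings}, Ann. Appl. Probab. \textbf{32} (2022), 3614--3644.

\bibitem{CFP12}
I.~Corwin, P.L. Ferrari, and S.~P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 134--150.

\bibitem{DJLS93}
B.~Derrida, S.A. Janowsky, J.L. Lebowitz, and E.R. Speer, \emph{Exact solution of the totally asymmetric simple exclusion process: shock profiles}, J. Stat. Phys. \textbf{73} (1993), 813--842.

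\bibitem{FF94}
P.A. Ferrari and L.R.G. Fontes, \emph{Shock fluctuations in the asymmetric simple exclusion process}, Probab. Theory Relat. Fields \textbf{99} (1994), 305--319.

\bibitem{FMP09}
P.A. Ferrari, J.B. Martin, and L.P.R. Pimentel, \emph{A phase transition for competition interfaces}, Ann. Appl. Probab. \textbf{19} (2009), 281--317.

\bibitem{FP05}
P.A. Ferrari and L.P.R. Pimentel, \emph{Competition interfaces and second class particles}, Ann. Probab. \textbf{33} (2005), 1235--1254.

\bibitem{Fer08}
P.L. Ferrari, \emph{Slow decorrelations in KPZ growth}, J. Stat. Mech. (2008), P07022.

\bibitem{FGN19}
P.L. Ferrari, P.~Ghosal, and P.~Nejjar, \emph{Limit law of a second class particle in TASEP with non-random initial condition}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1203--1225; arXiv:1710.02323.

\bibitem{FN15}
P.L. Ferrari and P.~Nejjar, \emph{Anomalous shock fluctuations in TASEP and last passage percolation models}, Probab. Theory Relat. Fields \textbf{161} (2015), 61--109.

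\bibitem{FN17}
P.L. Ferrari and P.~Nejjar, \emph{Fluctuations of the competition interface in presence of shocks}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{14} (2017), 299--325.

\bibitem{FN24}
P.L. Ferrari and P.~Nejjar, \emph{The second class particle process at shocks}, Stochastic Process. Appl. \textbf{170} (2024), 104298; arXiv:2309.09570.

\bibitem{FO18}
P.L. Ferrari and A.~Occelli, \emph{Universality of the GOE Tracy-Widom distribution for TASEP with arbitrary particle density}, Electron. J. Probab. \textbf{23} (2018), no.~51; arXiv:1704.01291.

\bibitem{Ha72}
T.E. Harris, \emph{Nearest-neighbor Markov interaction processes on multidimensional lattices}, Adv. Math. \textbf{9} (1972), 66--89.

\bibitem{Li99}
T.M. Liggett, \emph{Stochastic interacting systems: contact, voter and exclusion processes}, Springer, Berlin, 1999.

\bibitem{Ro81}
H.~Rost, \emph{Non-equilibrium behaviour of a many particle process: density profile and local equilibria}, Z. Wahrsch. Verw. Gebiete \textbf{58} (1981), 41--53.

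\bibitem{TW96}
C.A. Tracy and H.~Widom, \emph{On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. \textbf{177} (1996), 727--754.

\end{thebibliography}

\end{document}
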